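\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{{\mathbb R\mathrm P}}
\newcommand{\D}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\newtheorem*{remark*}{Remark}

\title{Coexistence of Godrons and Projective Umbilics:\\
a Converse to the Euler Characteristic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

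\begin{document}
\maketitle

\begin{abstract}
\noindent
Kazarian and Uribe-Vargas found three relations between the godrons, the projective umbilics and
the Euler characteristics of the elliptic and hyperbolic domains of a surface in $\RP^3$. We prove
the converse for closed orientable surfaces. The parabolic curve, the signed godrons on it, and the
projective umbilics with arbitrary indices can all be prescribed, subject only to these relations
and to the fact that an everywhere elliptic surface is a sphere. The same holds on the projective
plane if the elliptic domain is orientable, with one possible exception. In particular, there exist
a hyperbolic torus with no projective umbilic, an ovaloid with only one, and a generic perturbation
of a plane with no godron.
\end{abstract}

\section{Introduction}

\paragraph{1.1 Coexistence of Characteristic Points.}
The curvature of a plane oval has at least four critical points. Gluck \cite{Gluck} showed that
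nothing more can be said: a positive function on the circle with two maxima and two minima is the
curvature of some oval. We prove a converse of this kind for the characteristic points of surfaces.
All surfaces are $C^\infty$, and closed surfaces are connected.

The second fundamental form $Q$ of a surface in $\RP^3$ is definite on the \textit{elliptic domain}
$\cE$, indefinite on the \textit{hyperbolic domain} $\cH$, and degenerate on the \textit{parabolic
curve} $P$. A point of $P$ where the kernel of $Q$ is tangent to $P$ is a \textit{godron}; it
carries a sign. A non-parabolic point where some quadric has third order contact with the surface is
a \textit{projective umbilic}, or \textit{node}: an \textit{ellipnode} in $\cE$, a
\textit{hyperbonode} in $\cH$. An isolated node has an index, that of the zero lines of the
fundamental cubic form \cite{KU}. We call \textit{weight} the index of a hyperbonode, and three
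times the index of an ellipnode. It is an integer, equal to $\pm1$ on a generic surface.

We say that $P$ is \textit{regular} if $\det Q$ vanishes transversally and the tangency at each
godron is simple. A surface is \textit{regular} if $P$ is regular and the nodes are isolated.
Let $\#g$ denote the sum of the signs of the godrons, and $\#h$, $\#e$ the sums of the weights of
the hyperbonodes and of the ellipnodes.

\begin{theorem*}[Kazarian and Uribe-Vargas {\cite[Theorem 1]{KU}}]
On a generic closed surface of $\RP^3$, every component $H$ of $\cH$ and every component $E$ of
$\cE$ satisfy
\[
{\rm(a)}\ \ \#h(H)=\chi(H),\qquad {\rm(b)}\ \ \#g(\D H)=2\chi(H),\qquad
{\rm(c)}\ \ \#e(E)-\#g(\D E)=3\chi(E).
\]
\end{theorem*}

These relations extend to regular surfaces (\S\,2.1). Are there any others?

A \textit{configuration} on an abstract closed surface $S$ consists of the following data:
\begin{itemize}\itemsep=0pt
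\item a partition $S=\cE\sqcup P\sqcup\cH$, where $P$ is a closed $1$-dimensional submanifold,
possibly empty, with the open set $\cE$ on one side and the open set $\cH$ on the other;
\item finitely many points of $P$, with signs;
\item finitely many points of $S\setminus P$, with arbitrary integer weights.
\end{itemize}
It is \textit{admissible} if it satisfies (a), (b) and (c). A regular embedding $S\to\RP^3$
\textit{realises} it if these are exactly its domains, its godrons and its nodes. Our main result
is the following.

\begin{theorem}\label{main}
A configuration on a closed orientable surface $S$ is realised by an embedding in $\RP^3$ if and
only if it is admissible and, in the case $\cH=\emptyset$, the surface $S$ is a sphere.

If $\cE\ne\emptyset$, the embedding can be chosen in $\R^3$. If all the weights are $\pm1$, it can
be chosen generic.
\end{theorem}

So one prescribes the actual numbers of positive and of negative points, and even the cyclic order
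of the signs along each component of $P$.

{\footnotesize
\begin{example*}
For every $k$, there is a generic surface of genus $k$ in $\R^3$ whose hyperbolic domain is one
disc, with two godrons and one hyperbonode, and which has exactly $|5-6k|$ ellipnodes.
\end{example*}}

\paragraph{1.2 One-Sided Surfaces.}
A non-orientable closed surface embeds in $\RP^3$ exactly when its Euler characteristic is odd
\cite{BW}. Here there is one more restriction: $\cE$ is cooriented by its convex side, so it
\textit{must be orientable}.

\begin{theorem}\label{onesided}
Consider an admissible configuration on a closed surface $S$ with $\chi(S)$ odd. Assume that
\begin{itemize}\itemsep=0pt
\item[\rm(i)] $\cH$ contains a simple closed curve whose complement in $S$ is orientable;
\item[\rm(ii)] $\cH$ is not a single M\"obius band without godrons on its boundary.
\end{itemize}
Then it is realised by an embedding in $\RP^3$, generic if all the weights are $\pm1$. If
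$S=\RP^2$, the embedded surface can be taken arbitrarily $C^\infty$-close to a plane.

If $S=\RP^2$, or if $\cH$ is connected, then {\rm(i)} is equivalent to the orientability of $\cE$.
\end{theorem}

We do not know whether the configurations excluded by (ii) occur. On $\RP^2$ this is the only
question left. In higher genus we also leave open the case where $\cH$ is disconnected and $\cE$ is
orientable, but (i) fails.

Take for $\cH$ a M\"obius band and an annulus, with no godrons; or else a M\"obius band with two
godrons of opposite signs. We get

\begin{corollary}\label{plane}
Arbitrarily close to a plane of $\RP^3$ there are generic surfaces without godrons. There are also
generic surfaces with a connected parabolic curve and only two godrons.
\end{corollary}

The dual of the first surface is a generic \textit{projective hedgehog} (the envelope of the planes
defined by an odd support function) with no swallowtail. Langevin, Levitt and Rosenberg \cite{LLR}
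asked whether one exists. The least number of godrons on a perturbed plane is also a question of
Arnold \cite{ArnoldP}, related to Panov's example with a connected parabolic curve \cite{Panov1}.

\paragraph{1.3 Prescribing the Nodes.}
For the nodes alone we need no topological hypothesis, and a small perturbation suffices.

\begin{theorem}\label{nodes}
Let $\Sigma\subset\RP^3$ be any closed surface with regular parabolic curve $P$. Choose finitely many
points of $\Sigma\setminus P$ and integer weights satisfying {\rm(a)} and {\rm(c)}. Then there is an
arbitrarily $C^2$-small perturbation of $\Sigma$, with the same parabolic curve and trivial near it,
whose nodes are exactly these points, with these weights. The nodes of weight $\pm1$ can be made
nondegenerate.
\end{theorem}

\begin{corollary}\label{cara}
There is a generic hyperbolic torus in $\RP^3$ without nodes. There is an ovaloid with exactly one
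node. An isolated ellipnode can have any index in $\frac13\Z$, and an isolated hyperbonode any index
in $\Z$.
\end{corollary}

Thus the hyperbolic Carath\'eodory conjecture of Ovsienko and Tabachnikov \cite{OT}, that a closed
hyperbolic surface of $\RP^3$ has at least eight nodes, is false. The conjecture of Craizer and
Garcia \cite{CG}, that an ellipnode has index at most $1$, is false for smooth surfaces. Our nodes of
high index are not analytic.

\paragraph{1.4 Earlier Work and Methods.}
Restrictions on the characteristic points were obtained in \cite{Panov2,Uribe,CG,KU}. In the opposite
direction, the topological types of the partition $\cE\sqcup P\sqcup\cH$ of an orientable surface
were realised through graphs of Gauss maps in \cite{MMR}, and Gauss maps without cusps were treated
in \cite{MS}. For maps between surfaces that need not be Gauss maps, folds and cusps are prescribed
by Eliashberg's $h$-principle, see \cite{Ryabichev}.

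The closest predecessor of the torus of Corollary~\ref{cara} is due to Freitas and Garcia \cite{FG},
who found hyperbolic tori without nodes in $S^3$. The Euclidean conjectures of Carath\'eodory and
Loewner were recently disproved in the smooth category by Alp\"oge, who credits Smith; see Ando and
Umehara \cite{AU}. From that work we take the idea of a doubly periodic ``seed'' on which a
differential operator does not vanish. We need a third order seed that avoids a whole ray, and we
use it to prove an $h$-principle, in the spirit of \cite{EM}. The closed asymptotic curve of
\S\,\ref{sec-plane} follows the idea of Panov's non-star-shaped example in \cite{ArnoldA}.

\medskip
{\footnotesize\noindent
\textbf{Organisation of the paper}. We fix the tools in \S\,\ref{sec-prop}. Three surgeries of the
parabolic curve are described in \S\,\ref{sec-surg}, and the $h$-principle for the cubic form is
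proved in \S\,\ref{sec-h}. The starting surface for Theorem~\ref{onesided} is built in
\S\,\ref{sec-plane}. The theorems are proved in \S\,\ref{sec-proof}. The seed and the local models of
nodes are left to \S\,\ref{sec-local}.\par}

\section{Properties of surfaces and of their perturbations}\label{sec-prop}

\paragraph{2.1 Signs and Weights.}
We recall some facts from \cite{KU}. At a parabolic point close to a godron, take the half-line of
$\ker Q$ that enters $\cH$. The godron is \textit{positive} if these half-lines are directed towards
it, and \textit{negative} otherwise.

Write the surface at a non-parabolic point in Monge form $z=Q+C+\cdots$, with $C$ cubic. The
fundamental cubic form represents the class $W$ of $C$ in the plane $\Sym^3T^*/Q\,T^*$, and the nodes
are the zeros of $W$. Take positively oriented coordinates with $Q=xy$ or $Q=\pm(x^2+y^2)$, and orient
this plane by the frame $(x^3,y^3)$ or $(x^3-3xy^2,\,3x^2y-y^3)$ respectively. Then \textit{the weight
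of an isolated node is the winding number of $W$ around it}. A node is \textit{nondegenerate} if it is
a transversal zero of $W$. For example,
\begin{equation}\label{models}
z=xy+x^4\pm y^4\qquad\text{and}\qquad z=x^2+y^2+x^4\mp y^4
\end{equation}
have nondegenerate nodes of weight $\pm1$ at the origin.

Suitably normalised, the fundamental cubic form extends to a regular parabolic curve, where it equals
$-Q\,d(\det Q)\neq0$ up to a factor. So the nodes keep away from $P$. A $C^\infty$-small generic
perturbation of a regular surface therefore preserves $P$ and the godrons up to isotopy, and splits
each node into nondegenerate nodes of the same total weight. Hence (a), (b), (c) hold for regular
surfaces. If all the nodes are already nondegenerate, the whole configuration is preserved up to
isotopy.

\paragraph{2.2 Legendre Charts.}
Let the surface be a graph $z=f(x,y)$ over a rectangle on which $f_{xx}>0$. Use $\xi=f_x$ and $y$ as
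coordinates, and put $h=f-x\xi$. Then
\[
(x,y,z)=(-h_\xi,\ y,\ h-\xi h_\xi),\qquad Q=-h_{\xi\xi}\,d\xi^2+u\,dy^2,\qquad u:=h_{yy},
\]
with $h_{\xi\xi}<0$. We call this a \textit{Legendre chart}, and the lines $\xi={\rm const}$
\textit{vertical}. The surface is elliptic where $u>0$ and hyperbolic where $u<0$, and the kernel of
$Q$ on $P=\{u=0\}$ is vertical. Hence \textit{the godrons are the points where $u=u_y=0$, and the sign
of a godron is that of $u_{yy}$}.

Let $\f$ be compactly supported and $C^1$-small, with $(h+\f)_{\xi\xi}<0$. Then $h+\f$ defines a
$C^1$-close graph over the same rectangle, for which $u$ becomes $u+\f_{yy}$. Where $\f$ depends on
$y$ only, this replaces $f$ by $f+\f$.

\paragraph{2.3 Ridges and Creases.}
Let a piece of a surface $\Sigma$ be cooriented by a transversal vector field $A$. Moving each point
$q$ for the time $\f(q)$ along $A$ gives a surface $\Sigma_\f$. In local coordinates on $\Sigma$, its
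second fundamental form is, up to a positive factor,
\begin{equation}\label{Qphi}
Q[\f]=D^2\f+R(q,j^1\f),\qquad R(q,0)=Q_q,
\end{equation}
with $R$ smooth. By the chain rule, the cubic term of its Monge form is likewise a positive multiple
of $D^3\f$ plus a smooth function of $(q,j^2\f)$. So, away from $P$ and for $C^2$-small $\f$, the
class $W$ of $\Sigma_\f$ is given in a local frame by
\begin{equation}\label{Wphi}
W[\f]=\pi(q,j^2\f)\,D^3\f+b(q,j^2\f)\ \in\R^2 .
\end{equation}
Here $\pi$ and $b$ are smooth, and $\pi_q:=\pi(q,0)$ is a surjective linear map with kernel $Q_q\,T^*$.

Throughout, $\beta(T)=\exp\bigl(1-1/(1-T^2)\bigr)$ for $|T|<1$, and $\beta(T)=0$ otherwise. Let $B_r$
be an $r$-th primitive of $\beta$, with $B_2$ even. In coordinates $(s,t)$, a \textit{ridge of order
$r$ and height $M$} along an arc of $\{t=0\}$ is a function
\begin{equation}\label{ridge}
\f=M\,a(s)\,\rho(t)\,\e^rB_r(t/\e).
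\end{equation}
Here $a$ and $\rho$ are cut-off functions with values in $[0,1]$, $a=1$ on the arc, $\rho$ is even,
$\rho=1$ for $|t|\le t_0$ and $\rho=0$ for $|t|\ge2t_0$. Since $B_r^{(k)}(T)=O((1+|T|)^{r-1-k})$ for
$k<r$, we have, as $\e\to0$ with everything else fixed,
\begin{equation}\label{ridge-est}
\|\f\|_{C^{r-1}}=O(\e),\qquad D^r\f=M\,a(s)\,\beta(t/\e)\,dt^r+O(\e).
\end{equation}

A curve on a cooriented surface is \textit{positive} if $Q>0$ on its tangent vectors.

\begin{lemma}[crease]\label{crease}
Let $\Gamma=\{t=0\}$ be a compact positive curve in $\cE$ {\rm(}resp. in $\cH${\rm)}, and let $\f$ be
the ridge of order $2$ with $a\equiv1$ and $t_0$ small. For $M$ large and then $\e$ small, the surface
$\Sigma_{-\f}$ {\rm(}resp. $\Sigma_{\f}${\rm)} keeps its type, except in a thin strip of the opposite
type around $\Gamma$. The two sides of this strip are regular parabolic curves without godrons.
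\end{lemma}

\begin{proof}
For $|t|\ge\e$, the form $Q$ changes by $O(\e)$. For $|t|\le\e$, put $T=t/\e$. By \eqref{Qphi}, the
coefficients of $Q[\mp\f]$, as functions of $(s,T)$, converge with all their derivatives to those of
$Q_{(s,0)}\mp M\beta(T)\,dt^2$. The determinant of this form is $\det Q\mp MQ_{ss}\beta(T)$. For $M$
large it has exactly two zeros in $T$ for each $s$, both simple. At a parabolic point the kernel is
spanned by $Q_{ss}\D_T-\e\,Q_{st}\D_s$. Its direction tends to that of $\D_T$, which is transversal to
both curves of zeros.
\end{proof}

\noindent
\textit{\textbf{Cells}}. Given finitely many open parallelograms $\Pi_1,\dots,\Pi_n$ on a surface, we
call \textit{cells} the disjoint open sets $V_i=\Pi_i\setminus\bigcup_{j<i}\overline\Pi_j$. They cover
$\bigcup\Pi_i$ except for points of the sides. A closed set that misses all the sides meets each cell
in a compact set.

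\paragraph{2.4 Non-Concave Surfaces.}
A cooriented surface is \textit{non-concave} if at each point $Q$ takes some positive value. Its
elliptic points are then those where $Q$ is positive definite.

\begin{lemma}\label{handle}
Near an elliptic point, a handle can be added to a non-concave surface so that it stays embedded,
cooriented and non-concave.
\end{lemma}

\begin{proof}
Locally the surface bounds a strictly convex body. Add to this body an arch made of small balls. Each
ball overlaps the next one, the first and the last cut the surface, and the boundaries meet
transversally along disjoint circles. Near such a circle the union is $\{\min(\Phi_1,\Phi_2)\le0\}$,
with $D^2\Phi_1$ and $D^2\Phi_2$ positive definite. Round it off by using
$\Phi=\Phi_1+\Phi_2-m(\Phi_1-\Phi_2)$, where $m$ is smooth, convex and equal to the absolute value
outside a small interval. The line $\ker d\Phi_1\cap\ker d\Phi_2$ is tangent to $\{\Phi=0\}$, and on it
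$D^2\Phi=(1-m')D^2\Phi_1+(1+m')D^2\Phi_2>0$.
\end{proof}

\section{Three surgeries of the parabolic curve}\label{sec-surg}

The modifications in this section are arbitrarily $C^1$-small, so embedded surfaces stay embedded.
Each of them leaves a regular parabolic curve in the region where it is performed.

\begin{lemma}[zigzag]\label{zigzag}
Near a point of a regular parabolic curve that is not a godron, one can create exactly two godrons of
opposite signs, in either order, changing $P$ only by an isotopy.
\end{lemma}

\begin{proof}
In a Legendre chart centred at the point, $u=t\,u_1$ with $t=y-\zeta(\xi)$ and $u_1\ne0$. Let $w(X,Y)$
be equal to $Y$ outside the square $(-1,1)^2$. Choose it with $0$ as a regular value and with an
S-shaped zero curve having exactly two vertical tangencies, both simple. Fix a small $\delta>0$ and put
\[
\tilde u=\e\,w(\xi/\delta,\,t/\e)\,u_1 .
\]
The two tangencies of $\{\tilde u=0\}$ have opposite signs, and replacing $w(X,Y)$ by $w(-X,Y)$
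reverses their order.

Let $\f_{tt}=\tilde u-u$, with $\f=0$ for $t\le-\e$. In the coordinates $(\xi,t)$, the difference
$\tilde u-u$ and its $\xi$-derivatives are $O(\e)$, and they vanish unless $|\xi|\le\delta$ and
$|t|\le\e$. So $\f=O(\e)$ in $C^2$. Replace $h$ by $h+\rho(t)\f$. The new function $u$ equals $\tilde u$
for $|t|\le t_0$. For $|t|\ge t_0$ it differs from the old one by $O(\e)$, and so has no zeros.
\end{proof}

\begin{lemma}[band]\label{band}
Let $\Gamma$ be an embedded arc with interior in $\cE$, joining two distinct positive godrons. A
modification near $\Gamma$ attaches to $\cH$ a band along $\Gamma$, removes these two godrons and
creates no others.
\end{lemma}

\begin{proof}
Take a Legendre chart centred at the first godron, in which $u_\xi>0$ and $u_{yy}>0$. The curve $u_y=0$
crosses $P$ transversally. Move $\Gamma$ near its end, and prolong it slightly into $\cH$, so that it
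starts as a graph $y=\zeta(\xi)$, $\xi\le3s_0$. We let this graph follow the curve $u_y=0$ for
$\xi\le s_0$, and be horizontal for $\xi\ge2s_0$. Do the same at the other end.

Choose coordinates $(s,t)$ along $\Gamma=\{t=0,\ 0\le s\le L\}$, equal to $(\xi,\,y-\zeta(\xi))$ in the
first chart and to $(L-\xi,\,\pm(y-\zeta(\xi)))$ in the second. Fix $t_0$ so that
$[0,L]\times[-2t_0,2t_0]$ is elliptic except at the two godrons. Take $a=1$ on $[0,L]$, with support so
close to $[0,L]$ that $\supp a\times\{t_0\le|t|\le2t_0\}$ is still elliptic. Let $\f$ be the ridge
\eqref{ridge} of order $2$.

In the two charts, replace $h$ by $h-\f$. This is allowed for small $\e$, because
$\f_{\xi\xi}=Ma\,\beta\,\zeta'^2+O(\e)\ge O(\e)$. Between the charts, take $\Sigma_{-\f}$, with a field
$A$ that points to the convex side and equals $\D_z$ in both charts. The two definitions agree where
$\zeta$ is constant.

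We claim that, for $M$ large and $\e$ small, each segment $s={\rm const}\in\supp a$ meets the new
hyperbolic domain in one interval, whose ends are regular parabolic points and not godrons. Between the
charts this is Lemma~\ref{crease}. In the first chart the region $|t|\ge t_0$ stays elliptic, while for
$|t|\le t_0$ the function $u$ becomes
\[
\tilde u=u-M\,a(s)\,\beta(t/\e).
\]
For $s\le s_0$ we have $\tilde u(s,0)<0$, and $t\,\tilde u_t>0$ when $t\ne0$. For $s_0\le s\le3s_0$, the
zeros lie in $|t|<\e$, where $\tilde u(s,\e T)$ tends to $u(s,0)-M\beta(T)$ with $u(s,0)>0$. In both
cases each vertical has exactly two zeros, and they are simple. The second chart is treated in the same
way.
\end{proof}

The third surgery removes all the negative godrons of a non-concave surface at once.

\begin{lemma}[clearing]\label{clearing}
Let $U$ be a non-concave open piece of a surface, elliptic outside a compact subset. After a modification
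with compact support in $U$, the non-elliptic part of $U$ consists of finitely many disjoint closed
discs, each having exactly two godrons, both positive. Their number can be made arbitrarily large.
\end{lemma}

\begin{proof}
\textit{Step 1: reduction to a chart.} Every point of $U$ lies in a Legendre chart, and in a small
parallelogram with positive sides whose closure is inside that chart. Cover the non-elliptic set by
finitely many such parallelograms (at least one). Let $\f$ be the sum of ridges of order $2$ and height
$M$ along all their sides. By \eqref{Qphi} and \eqref{ridge-est},
\[
Q[\f]=Q+\textstyle\sum_j b_j\,dt_j^2+O(\e),\qquad 0\le b_j\le M,
\]
with $b_j=M$ on the $j$-th side. That side is positive, so $Q+M\,dt_j^2$ is positive definite along it
for $M$ large. Hence, for $\e$ small, $\Sigma_\f$ is elliptic on all the sides and outside the
parallelograms. The added forms are nonnegative and bounded, so the inequality $f_{xx}>0$ persists in
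each chart. It now suffices to treat one cell $V$. It lies in a Legendre chart, and $\{u\le0\}\cap V$ is
compact.

\smallskip
\textit{Step 2: concentration of the negative part.} Take $\omega\ge0$, not identically zero and with
compact support in $V$, such that $u_1=u+\omega>0$ on $V$. Let $y_j=j\delta$. For $\eta<\delta/2$, let
$\beta_j(y)$ be the multiple of $\beta((y-y_j)/\eta)$ that has integral $1$. Put
\[
\nu_j=\omega\,\mathbf 1_{[y_j,y_{j+1}]}-a_j'(\xi)\,\beta_j-a_j''(\xi)\,\beta_{j+1},
\]
\[
a_j'=\int_{y_j}^{y_{j+1}}\frac{y_{j+1}-y}{\delta}\,\omega\,dy,\qquad
a_j''=\int_{y_j}^{y_{j+1}}\frac{y-y_j}{\delta}\,\omega\,dy .
\]
Then $\int\nu_j\,dy=\int y\,\nu_j\,dy=0$. So $\nu_j$ has a second primitive in $y$ supported in an
interval of length $2\delta$. Let $\f$ be the sum of these primitives. It is smooth, because
$\sum\nu_j$ is. The function $\nu_j$ and its $\xi$-derivatives have $L^1$-norm $O(\delta)$ in $y$, so
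$\f,\f_\xi,\f_{\xi\xi},\f_y$ are $O(\delta)$, uniformly in $\eta$. For $\delta$ small, $\f$ is supported
in $V$ and we may replace $h$ by $h+\f$. The function $u$ becomes
\[
\tilde u=u_1-\textstyle\sum_j a_j(\xi)\,\beta_j(y),\qquad a_j=a_j'+a_{j-1}''\ge0 .
\]

\textit{Step 3: the godrons.} The zeros of $\tilde u$ lie in the strips $|T|<1$, where $T=(y-y_j)/\eta$.
In such a strip $\tilde u=\beta(T)\,(G-c_j(\xi))$ for some function $c_j$, with $G=u_1/\beta(T)$. Since
$(-\log\beta)''\ge2$, we have $(\log G)_{TT}>0$ for $\eta$ small. Therefore
\[
\tilde u=\tilde u_y=0\quad\Longrightarrow\quad\tilde u_{yy}>0 .
\]
This property survives $C^\infty$-small perturbations. By one of them we add a small constant to
$\tilde u$ near its zeros, so that $0$ becomes a regular value. Now all the godrons in $V$ are simple and
positive. Each hyperbolic component has at least two of them, at the extrema of $\xi$. By (b), it is a
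disc with exactly two.

Finally, if $\eta$ is small, each strip with $a_j\not\equiv0$ contains a disc. The number of these strips
tends to infinity as $\delta\to0$.
\end{proof}

\section{An $h$-principle for the fundamental cubic form}\label{sec-h}

Write $\R_-v=\{\lambda v:\lambda\le0\}$ for the closed ray opposite to a vector $v$.

\begin{lemma}[seed; proved in \S\,7.1]\label{seed}
Let $Q$ be a nondegenerate quadratic form on $\R^2$, let $\pi$ be a linear map from the cubic forms onto
$\R^2$ whose kernel consists of the multiples of $Q$, and let $v\in\R^2\setminus0$. There is a doubly
periodic smooth function $g$ such that $\pi D^3g$ never takes a value in $\R_-v$.
\end{lemma}

\begin{proposition}\label{hprinciple}
Let $W[\f]$ be an operator of the form \eqref{Wphi} on an open set $\Omega\subset\R^2$, with $Q_q$
nondegenerate. Let $v:\Omega\to\R^2\setminus0$ be continuous and $K\subset\Omega$ compact. There is
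$\f\in C_c^\infty(\Omega)$, arbitrarily small in $C^2$, such that
\[
W[\f](q)\notin\R_-v(q)
\]
at every point of $K$, and at every point where $W[0](q)=v(q)$.
\end{proposition}

\begin{proof}
For $p\in K$, take a seed $g_p$ for $\pi_p$ and $v(p)$. The set of values of $D^3g_p$ is compact. So there
are finitely many open sets $U_p$ covering $K$, and an angle $0<\alpha<\pi/2$, with the following
property. Let $\cC_q$ be the open convex cone of vectors making an angle less than $\alpha$ with $v(q)$.
Then
\begin{equation}\label{avoid}
\pi' D^3g_p\ \text{ avoids }\ -\overline{\cC_q}
\end{equation}
for all $q\in U_p$ and all linear maps $\pi'$ uniformly close to $\pi_q$.

\smallskip
\textit{Step 1: the sides.} In normal coordinates for $Q_q$, the map $\ell\mapsto\pi_q(\ell^3)$ on
covectors is $(\ell_1,\ell_2)\mapsto(\ell_1^3,\ell_2^3)$ or $\ell\mapsto(\ell_1+i\ell_2)^3$, up to a
linear isomorphism. It is onto, so the covectors with $\pi_q(\ell^3)\in\cC_q$ form a nonempty open set.
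We can therefore cover $K$ by finitely many small parallelograms with two properties. The closure of each
lies in some $U_p$. Each side is a level line of a linear function $t_j$ such that
$\pi_q(dt_j^3)\in\cC_q$ near that side.

Let $\f_1$ be the sum of ridges of order $3$ and height $M$ along all the sides, supported close to them.
By \eqref{Wphi} and \eqref{ridge-est},
\[
W[\f_1]=W[0]+\textstyle\sum_j b_j\,\pi_q(dt_j^3)+O(\e),\qquad 0\le b_j\le M,
\]
with $b_j=M$ on the $j$-th side. The cone $\cC_q$ is convex. Hence, for $M$ large and then $\e$ small,
$W[\f_1]\in\cC_q$ on all the sides, and also wherever $W[0]=v$. Fix such an $\e$, so small that
\eqref{avoid} applies to $\pi'_q=\pi(q,j^2\f_1)$.

\smallskip
\textit{Step 2: the cells.} The points of a cell $V_i$ where $W[\f_1]\notin\cC_q$ form a compact set
$Y_i$. Take a cut-off function $\rho_i\ge0$ supported in $V_i$ and equal to $1$ on $Y_i$. Let $g_i$ be the
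seed of a set $U_p$ containing $V_i$, and put
\[
\f_2(q)=N\delta^3\textstyle\sum_i\rho_i(q)\,g_i(q/\delta).
\]
As $\delta\to0$, the function $\f_2$ tends to $0$ in $C^2$, and on $V_i$
\[
W[\f_1+\f_2](q)=W[\f_1](q)+N\rho_i(q)\,\pi'_qD^3g_i(q/\delta)+O(\delta).
\]
We claim that, for $N$ large, $W[\f_1](q)+N\rho_i(q)\,\pi'_qD^3g_i(\theta)\notin\R_-v(q)$ for all
$q\in V_i$ and all $\theta$. On $Y_i$ this holds because $\pi'_qD^3g_i$ stays at a positive distance from
the ray, while $W[\f_1]$ is bounded. Off $Y_i$ we have $W[\f_1]\in\cC_q$. If the sum were on the ray, its
second term would lie in $-\cC_q$, contrary to \eqref{avoid}.

By compactness of $\supp\rho_i$ and periodicity in $\theta$, the distance to the ray is bounded below on
$\supp\rho_i$. So $\f=\f_1+\f_2$ has the required property there when $\delta$ is small. At all the other
points in question, $W[\f]=W[\f_1]\in\cC_q$.
\end{proof}

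\section{A projective plane with a closed asymptotic curve}\label{sec-plane}

An odd function $f$ on the unit sphere $S^2$ defines a surface $\{[x:f(x)]\}\subset\RP^3$ diffeomorphic to
$\RP^2$, which we call a \textit{graph}. Its second fundamental form is proportional to
\[
Q_f=\operatorname{Hess}f+f\,g_0,
\]
where $g_0$ is the round metric. We use this notation for functions of any parity. The form $Q_f$ vanishes
if $f$ is linear, and
\begin{equation}\label{compose}
Q_{F(\phi)}=F'\,Q_\phi+F''\,d\phi^2+(F-\phi F')\,g_0 .
\end{equation}

\begin{proposition}\label{base}
There is a graph containing a hyperbolic M\"obius band $\cM$ whose boundary is a regular parabolic curve
without godrons. The complementary open disc is non-concave, and it is elliptic near its boundary.
\end{proposition}

\begin{proof}
\textit{Step 1: a non-concave function on a tripod.} Let $\theta$ be the longitude and $\lambda$ the
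latitude. For a small $c>0$ and $\theta_j=2\pi j/3$, put
\[
\psi_0=x_3+c-\sum_{j=1}^3G(\ell_j),\qquad \ell_j=x_1\cos\theta_j+x_2\sin\theta_j-2c\,x_3 .
\]
Here $G$ is smooth and convex, vanishes on $(-\infty,0.6]$, and $G(0.8)=2$. The three caps
$\ell_j\ge0.6$ are disjoint. By \eqref{compose},
\[
Q_{\psi_0}=(c+\ell_jG'-G)\,g_0-G''\,d\ell_j^2
\]
on the $j$-th cap, and $Q_{\psi_0}=c\,g_0$ outside the caps. Since $\ell_jG'-G\ge0$, the form $Q_{\psi_0}$
takes a positive value at every point.

The set $D_0=\{\psi_0\ge0\}$ lies in $\{x_3\ge-c\}$. In that region $\D_\lambda\ell_j<0$ on the $j$-th cap,
so $\D_\lambda\psi_0>0$ away from the pole. Hence $D_0$ is a smooth disc
$\{\lambda\ge\lambda_0(\theta)\}$. Moreover, \textit{$D_0$ contains no pair of antipodal points}. Indeed,
such a pair would lie in the belt $|x_3|\le c$. This belt is covered by the caps $\ell_j>0.8$, on which
$\psi_0<0$, together with their antipodes.

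\smallskip
\textit{Step 2: the asymptotic curve.} By Step 1, $\lambda_0(\theta)+\lambda_0(\theta+\pi)>0$. So the
centrally symmetric curve $2\lambda=\lambda_0(\theta)-\lambda_0(\theta+\pi)$ misses $\pm D_0$. Take three
great circles through a small disc centred on this curve, with no point common to all three. By an isotopy
in this disc, and the symmetric one in the antipodal disc, make the curve run along each of the three
circles once in each direction. We obtain a simple closed curve $\gamma$, parametrised by arc length, with
$\gamma(s+L)=-\gamma(s)$.

The antipodal map exchanges the two sides of $\gamma$. Let $D_+$ be the side containing $D_0$, and orient
$\gamma$ so that $n=\gamma\times\gamma'$ points into $D_+$. The normal $n$ is $L$-periodic, and the geodesic
curvature $\kappa$ is $L$-antiperiodic.

Among the values of $n$ are three independent vectors and their opposites. So the vectors
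$\int_0^L\tau\,n\,ds$, with $\tau>0$ smooth and $L$-periodic, form a dense convex subset of $\R^3$, which
must be all of $\R^3$. Choose $\tau$ for which the integral vanishes, and an $L$-periodic $p(s)\in\R^3$ with
$p'=\tau n$. In the coordinates $x=\cos t\,\gamma(s)+\sin t\,n(s)$, the antipodal map is
$(s,t)\mapsto(s+L,-t)$. Let $f$ be an odd function given near $\gamma$ by
\[
f=\langle p(s),x\rangle-\tfrac12\kappa(s)\,t^2 .
\]
We have $\langle p',x\rangle=\tau\sin t$, $\langle p',x_s\rangle=0$ and
$\nabla_{\D_s}\D_s=\kappa\,\D_t+O(t)$. These give
\[
Q_f=\bigl((\tau'+\kappa^2)\,t+O(t^2)\bigr)ds^2+2\bigl(\tau+O(t)\bigr)ds\,dt-\bigl(\kappa+O(t)\bigr)dt^2 .
\]
Thus $Q_f$ is indefinite in a strip $|t|\le2t_1$, which we take disjoint from $D_0$.

Let $k>0$ be the mean value of $\kappa^2/\tau$. The equation $2\tau y'=(k\tau-\tau'-\kappa^2)\,y$ has a
positive $L$-periodic solution $y$. On the tangent vector of the curve $\Gamma=\{t=\e y(s)\}$, the form $Q_f$
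equals $\e k\tau y+O(\e^2)$. So for small $\e$, \textit{$\Gamma$ is a closed positive curve in the strip
$0<t<t_1$}.

\smallskip
\textit{Step 3: filling in $D_+$.} Let $D_1$ be the closed disc $D_+\setminus\{0<t<t_1\}$. Extend $\psi_0$
from a neighbourhood of $D_0$ to a function $\phi$ on $D_1$ that equals $-1$ on $\D D_1$ and has no critical
points on the annulus between $\D D_0$ and $\D D_1$. Fix $\eta>0$ such that $\phi=\psi_0$ on
$\{\phi\ge-\eta\}$. At each point of the annulus choose a unit vector $v$ with $|d\phi(v)|\ge c_0$, where
$c_0>0$ is a constant. In the strip $t\le2t_1$ we can also require $Q_f(v)>0$.

Let $F$ be a smooth convex function which vanishes for $r\le-1$, equals $e^{-\Lambda/(1+r)}$ on
$(-1,-\eta]$, and is affine for $r\ge0$. On $(-1,\infty)$ we have $F'>0$ and $F-rF'>0$. Put $\psi=F(\phi)$ on
$D_1$, and $\psi=0$ elsewhere. By \eqref{compose}, $Q_\psi$ takes a positive value at each point where
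$\phi\ge-\eta$. Where $-1<\phi\le-\eta$ we have $F''\ge(\Lambda-2)F'$, so for $\Lambda$ large
\[
Q_\psi(v)\ge F'\,\bigl(Q_\phi(v)+(\Lambda-2)\,c_0^2\bigr)>0 .
\]

Now consider the odd function $f(x)+N(\psi(x)-\psi(-x))$. Its form on $D_+$ is $Q_f+NQ_\psi$. Outside $D_1$
this is indefinite. Near $\D D_1$ it is positive on $v$. On the rest of $D_1$ the larger eigenvalue of
$Q_\psi$ has a positive lower bound. So for $N$ large the graph is non-concave over $D_+$, and it is unchanged
over $|t|\le t_1$.

In this graph $\Gamma$ bounds a hyperbolic M\"obius band. Lemma~\ref{crease} replaces $\Gamma$ by a thin
elliptic annulus bounded by two parabolic curves without godrons. One of them bounds the required band $\cM$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{onesided} and \ref{nodes}}\label{sec-proof}

\noindent
\textbf{Proof of Theorem \ref{nodes}}.
There are no nodes near $P$. By Thom transversality, a $C^\infty$-small perturbation supported away from $P$
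makes all the nodes nondegenerate. In each component of $\Sigma\setminus P$, choose a closed disc $\Delta$
whose interior contains both its nodes and its prescribed points. The old and the prescribed weights both
satisfy (a) or (c). So the winding number of $W$ along $\D\Delta$ is the sum of the prescribed weights in
$\Delta$.

At a prescribed point, write the surface in Monge form $z=f$. Take a germ $f_1$ with the same $2$-jet and with
an isolated node of the prescribed weight. For the weights $\pm1$ use \eqref{models}, and for the others
Proposition~\ref{anyweight} below. Replace $f$ by $f+\rho_r\,(f_1-f)$, where $\rho_r$ is a cut-off function of
scale $r$ equal to $1$ near the point. This change is $O(r)$ in $C^2$.

Let $\Omega$ be the interior of $\Delta$ with the prescribed points removed. The map $W[0]$ has no zeros near
$\D\Delta$ or near the punctures, and its winding numbers there match. So there is a continuous
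$v:\Omega\to\R^2\setminus0$ equal to $W[0]$ outside a compact set $K$. Proposition~\ref{hprinciple} gives a
$C^2$-small $\f\in C_c^\infty(\Omega)$ such that $W[\f]$ vanishes nowhere in $\Omega$. A $C^2$-small change
with compact support in $\Sigma\setminus P$ creates no parabolic points. \hfill$\square$

\medskip\noindent
\textbf{Proof of Theorems \ref{main} and \ref{onesided}}.
The relations are necessary by \S\,2.1. An everywhere elliptic surface has Gaussian curvature greater than $1$
in the round metric of $\RP^3$, so if it is closed and orientable it is a sphere.

For the converse, it is enough to realise $\cE$, $\cH$ and the godrons. Theorem~\ref{nodes} then provides the
nodes, and \S\,2.1 gives the statements on genericity. If $\cH=\emptyset$, take a round sphere. If
$\cE=\emptyset$, then $\chi(S)=0$ by (b), so $S$ is a torus; take a one-sheeted hyperboloid. From now on
$P\ne\emptyset$.

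\smallskip
\textit{Cutting the hyperbolic domain.} Cut the closure of each component of $\cH$ along disjoint arcs that
avoid the godrons, until it becomes one disc. In Theorem~\ref{onesided}, the curve given by (i) is one-sided,
since $\chi(S)$ is odd. We cut its component down to a M\"obius band around this curve instead. Delete a thin
band around each arc, and mark a point with the sign $+$ on each of the two scars. The resulting disjoint
subsurfaces of $S$ are called \textit{pieces}. Their boundaries carry signed points: the godrons and the new
marks.

Each cut adds $1$ to the Euler characteristic and $2$ to the sum of the signs. By (b), \textit{the sum of the
signs is $2$ on each disc and $0$ on the M\"obius band}.

Some piece carries a sign $+$. This is clear if there is a disc, and it follows from (ii) otherwise. Cutting off
a small neighbourhood of this point produces one more disc, marked $++$, and does not change the sequence of
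signs on the old piece. So the number of discs can be increased at will.

\smallskip
\textit{Realising the pieces.} In Theorem~\ref{main}, start from a round sphere in $\R^3$. In
Theorem~\ref{onesided}, start from the graph of Proposition~\ref{base}. Add handles by Lemma~\ref{handle} until
the surface is diffeomorphic to $S$. Apply Lemma~\ref{clearing} to the whole surface in the first case. In the
second case, apply it to the complement of a slightly enlarged $\cM$. We get an embedded surface $\Sigma$ whose
hyperbolic domain consists of discs marked $++$ and, in the second case, of the band $\cM$ without godrons. The
number of discs can be taken large, so we may assume it is the same for $S$ and for $\Sigma$.

By deleting adjacent opposite signs, a cyclic sequence with sum $2$ reduces to $++$, and one with sum $0$ reduces
to the empty sequence. Hence repeated use of Lemma~\ref{zigzag} gives each hyperbolic component of $\Sigma$ the
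cyclic sequence of the corresponding piece of $S$. Here we orient the complement of the pieces in $S$ and the
elliptic domain of $\Sigma$, and we read the sequences in the boundary orientation.

These two oriented surfaces are connected, and they have the same genus and the same number of boundary circles.
Every diffeomorphism between boundary circles extends over discs and over M\"obius bands. So there is a
diffeomorphism $S\to\Sigma$ that takes the pieces to the hyperbolic components, and the signed points to godrons
of the same signs.

\smallskip
\textit{Restoring the bands.} This diffeomorphism takes the cores of the deleted bands to disjoint elliptic arcs,
each joining two positive godrons. Apply Lemma~\ref{band} to all of them. The added marks disappear and no new
godron appears. After an isotopy of $S$, we have exactly the prescribed domains and godrons.

\smallskip
\textit{The last assertions of Theorem~\ref{onesided}.} If $S=\RP^2$, no handle is added. All the modifications
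are then $C^1$-small, so the result is still the graph of an odd function $f$. The graph of $\e f$ is
projectively equivalent to it, and tends to a plane as $\e\to0$.

Condition (i) clearly implies that $\cE$ is orientable. Conversely, suppose $\cE$ is orientable. Then the
orientation class $w_1(S)$ is dual to a union of disjoint simple closed curves in $\cH$. If $S=\RP^2$, one of them
is one-sided and has a disc as its complement. If $\cH$ is connected, band sums inside $\cH$ join them into a single
curve dual to $w_1(S)$, and the complement of that curve is orientable. \hfill$\square$

\section{The seed and nodes of arbitrary weight}\label{sec-local}

\paragraph{7.1 Proof of Lemma \ref{seed}.}
Choose linear coordinates $(t,s)$ in which $Q=\pm(dt^2+\sigma\,ds^2)$, with $\sigma=\pm1$, and such that
$\pi(dt^3)$ is not parallel to $v$. Only finitely many directions of $dt$ are excluded. Reducing $D^3g$ modulo $Q$,
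we may assume that $\pi D^3g=(D_1g,D_2g)$, where
\[
D_1g=g_{ttt}-3\sigma g_{tss},\qquad D_2g=3g_{tts}-\sigma g_{sss}.
\]
Then $v=(v_1,v_2)$ with $v_2\ne0$. Replacing $s$ by $-s$ if necessary, we assume $v_2>0$. We take
\begin{equation}\label{seed-formula}
g=\cos t+\delta g_1+\delta^2g_2,\qquad
\begin{aligned}
g_1&=\sin t\cos s+\sigma\sin2t\sin s,\\
g_2&=c_1\sin2s+c_2\cos t\cos2s .
\end{aligned}
\end{equation}
The first term has $D_1\cos t=\sin t$ and $D_2\cos t=0$. At $t=0$ we have $D_2g_1=0$ and
\begin{align*}
a(s)&:=D_1g_1=(3\sigma-1)\cos s+(6-8\sigma)\sin s,\\
b(s)&:=\D_tD_2g_1=(2-24\sigma)\cos s+(3-\sigma)\sin s,\\
d(s)&:=D_2g_2=8\sigma c_1\cos2s+(6-8\sigma)\,c_2\sin2s .
\end{align*}
The product $ab$ has mean value $-24$ for both signs $\sigma$, and the rest of it is a second harmonic. So we can
choose $c_1$ and $c_2$ such that $d-ab\equiv24$.

Suppose that $(D_1g,D_2g)=-\mu v$ at some point, with $\mu\ge0$ and $\delta$ small. Since $D_2g=O(\delta)$, we get
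$\mu=O(\delta)$, and hence $\sin t=O(\delta)$. The symmetry $g(t+\pi,-s)=-g(t,s)$ changes the sign of $D_1g$ and
preserves $D_2g$. As the sign of $v_1$ plays no role, we may assume $t=O(\delta)$. Then $D_2g=O(\delta^2)$, so
$\mu$ and $D_1g$ are $O(\delta^2)$ too. This forces $t=-\delta\,a(s)+O(\delta^2)$, and therefore
\[
D_2g=\delta\,t\,b(s)+\delta^2d(s)+O(\delta^3)=24\,\delta^2+O(\delta^3)>0 .
\]
This contradicts $D_2g=-\mu v_2\le0$. \hfill$\square$

{\footnotesize
\begin{remark*}
Near the hyperboloid, the conjecture of \cite{OT} is linearised there to the system
$f_{xxx}+f_x=f_{yyy}+f_y=0$ on the torus. Take $g$ from \eqref{seed-formula} with $\sigma=-1$, and
$f=g(N(x+y),N(x-y))$. Then $f_{xxx}$ and $f_{yyy}$ equal $N^3(D_1g\pm D_2g)$. So for a large integer $N$, the system
has no solution for this trigonometric polynomial.
\end{remark*}}

\paragraph{7.2 Nodes of Arbitrary Weight.}
We glue rescaled functions on dyadic annuli, letting the rate of decay grow slowly.

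\begin{proposition}\label{anyweight}
For every nondegenerate quadratic form $Q$ and every $m\in\Z$, there is a smooth function $w$, flat at the origin,
such that $z=Q+w$ has an isolated node of weight $m$ at the origin.
\end{proposition}

\begin{proof}
Write $q=(x,y)$. Let $\mathcal Dw=\pi D^3w$ be the class of $D^3w$ modulo $Q$, in the oriented frame of \S\,2.1.
Proposition~\ref{hprinciple} applies to this linear operator. First apply it on $\R^2\setminus0$, with $K$ the unit
circle and $v=(x+iy)^m$. We get a function $\phi$ such that $\mathcal D\phi$ has no zeros near the unit circle and
has winding number $m$ along it.

Next, for each integer $k\ge3$, take a function on the annulus $\frac12\le|q|\le1$ that equals $\phi(q)$ near the
outer circle and $2^{-k}\phi(2q)$ near the inner one. The winding numbers on the two circles agree. So
Proposition~\ref{hprinciple} corrects it, in the interior of the annulus, to a function $\phi_k$ such that
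$\mathcal D\phi_k$ has no zeros. Let $M_k$ bound both $\|\phi_k\|_{C^k}$ and $1/|\mathcal D\phi_k|$.

Choose $k_j\to\infty$ so slowly that $M_{k_j}\le2^j$ for all large $j$. Put $c_0=1$, $c_{j+1}=2^{-k_j}c_j$, and
\[
w(q)=c_j\,\phi_{k_j}(2^jq)\qquad\text{for}\quad 2^{-j-1}\le|q|\le2^{-j}.
\]
These functions agree near the common circles. Since $k_j\to\infty$, we have $c_j2^{Nj}\to0$ for every $N$. On the
$j$-th annulus, $|D^rw|=O(c_j2^{(r+1)j})$ for each fixed $r$. Hence $w$ extends to a smooth function, flat at the
origin.

The nodes of $z=Q+w$ are the zeros of the class of $D^3w$ modulo $D^2(Q+w)$. This class equals
$\mathcal Dw+O(|D^2w|\,|D^3w|)$. On the $j$-th annulus $|\mathcal Dw|\ge c_j2^{2j}$ for large $j$, so the error is
$O(c_j2^{5j})\,|\mathcal Dw|=o(|\mathcal Dw|)$. Therefore the origin is an isolated node, and its weight is the
winding number $m$ of $\mathcal Dw$.
\end{proof}

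\end{document}
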